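\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Integral points and heights along orbits]
{Orbits of maps of positive entropy: integral points and growth of heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a defect relation with constant $2$ along the orbits of a surface
automorphism of positive entropy over a number field. It implies that an
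orbit off the periodic curves contains only finitely many points that are
integral with respect to three non-periodic curves, and that their number is
bounded independently of the orbit. A related inequality holds for dominant
rational maps in any dimension. We also show that, for any morphism, heights
along an orbit grow either at most logarithmically or, at most times, at
least linearly.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is a number field and $S$ is a finite set of places of $K$.
Consider an automorphism $f$ of a smooth projective surface $X$ over $K$
whose topological entropy $\log\lambda$ is positive. Extending work of
Silverman \cite{SiK3}, Kawaguchi \cite{Ka} proved that $f$ has finitely many
periodic curves. He also constructed canonical heights, which behave like
N\'eron--Tate heights away from the union $E$ of these curves. They determine
the size of the points of an orbit. Here we ask how close these points can
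come to a given curve.

For an effective divisor $C$, let $g_{C,v}$ be a local height at the place
$v$, and put
\[
  m_S(x,C):=\sum_{v\in S}g_{C,v}(x).
\]
A subset of $(X\setminus\Supp C)(K)$ is called {\em $(C,S)$-integral} if
$h_C(x)-m_S(x,C)$ is bounded on it. Our first result is an analogue of the
theorems of Roth and Siegel.

\begin{Main}[cf.\ Theorem~\ref{thm:defect}, Corollary~\ref{cor:siegel}]
\label{A}
Let $C_1,\dots,C_q$ be distinct geometrically irreducible curves on $X$, none
of which is $f$-periodic.
\begin{enumerate}
\item If $x\in(X\setminus E)(K)$ is not periodic, then
\[
  \limsup_{n\to\pm\infty}\ \sum_{i=1}^q
  \frac{m_S(f^n(x),C_i)}{h_{C_i}(f^n(x))}\le 2 .
\]
\item Suppose that $q\ge3$ and that $\Sigma$ is $(C_1+\dots+C_q,S)$-integral.
Then the number of points of $\Sigma$ in an orbit in $(X\setminus E)(K)$ is
finite, and is bounded independently of the orbit.
\end{enumerate}
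\end{Main}

The curves need not be ample, nef or in general position. By comparison, the
general results of Corvaja--Zannier \cite{CZ} and Levin \cite{Le} on integral
points apply, for example, to four ample curves in general position. When $X$
is an abelian surface, Faltings \cite{Fa} gives more than Theorem~\ref{A}.

For maps of $\PP^1$, integral points in orbits were studied by Silverman
\cite{Si93}. In higher dimension, Yasufuku \cite{Ya} obtained results under
Vojta's conjecture. Matsuzawa bounded local heights along orbits for
zero-dimensional targets \cite{Ma1} and, for more general targets, outside a
set of times of density zero \cite{Ma2}. Huang and Xie \cite{HX} have recently
obtained unconditional results for endomorphisms of projective spaces.

The constant $2$ in Theorem~\ref{A} comes from the dynamical degrees, not from
the dimension. Let $f$ be a dominant rational self-map of a normal projective
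variety $X$ of dimension $d$ over $K$, with dynamical degrees
$\lambda_0,\dots,\lambda_d$. Put $\lambda:=\lambda_1$, and let $r$ be the
largest integer with $\lambda_r=\lambda^r$. Fix a very ample divisor $H$ and a
height $h=h_H\ge1$. An orbit is {\em generic} if it is well defined and
infinite, and meets every proper closed subset in a finite set. We write
$\alpha_f(x):=\lim h(f^n(x))^{1/n}$.

\begin{Main}[cf.\ Theorem~\ref{thm:higher}]
\label{B}
Assume $\lambda>1$ and $r<d$. Let $x\in X(K)$ have a generic orbit with
$\alpha_f(x)=\lambda$, and let $D_i\in|e_iH|$ for $1\le i\le q$.
\begin{enumerate}
\item We have
\[
  \limsup_{n\to\infty}\ \frac1{h(f^n(x))}
  \sum_{v\in S}\max_i\frac{g_{D_i,v}(f^n(x))}{e_i}\le r+1 .
\]
\item If $X$ is smooth, $f$ is a morphism and the $D_i$ intersect properly,
then the same holds with $\max_i$ replaced by $\sum_i$. If moreover
$q\ge r+2$, then the orbit meets every $(\sum D_i,S)$-integral set in a finite
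set.
\end{enumerate}
\end{Main}

For arbitrary generic sequences of rational points the corresponding constant
is $d+1$ (Evertse--Ferretti \cite{EF}). If $\lambda_1^2>\lambda_2$, then
Theorem~\ref{B} gives the constant $2$ in every dimension, and this cannot be
lowered (Example~\ref{eg:monomial}).

The Kawaguchi--Silverman conjecture \cite{KS} predicts that
$\alpha_f(x)=\lambda$ for every Zariski dense orbit. For a general morphism,
it is not even known that heights along a dense orbit grow exponentially when
$\lambda>1$. Our last result is a lower bound valid for all morphisms.

\begin{Main}[cf.\ Theorem~\ref{thm:gap}]
\label{C}
Let $X\subset\PP^N$ be a quasi-projective variety over $K$, let $f:X\to X$ be
a morphism, and let $x\in X(K)$. Let $h$ be the naive height on $\PP^N$.
Exactly one of the following holds.
\begin{enumerate}
\item[(i)] There are integers $n_1\ge0$, $M_1\ge1$ and a morphism
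$R:\PP^1\to\PP^N$ such that $f^{n_1+M_1l}(x)=R(l)$ for all integers $l\ge0$.
In this case $h(f^n(x))=O(\log n)$.
\item[(ii)] For every $\varepsilon>0$ there is $c>0$ such that, for all large
integers $T$,
\[
  \#\{n\mid T\le n<2T,\ h(f^n(x))\le cT\}\le\varepsilon T .
\]
\end{enumerate}
In particular, \textup{(ii)} holds if the closure of the orbit has dimension
at least $2$.
\end{Main}

The orbit $(2^n,3^n)$ shows that the linear rate is optimal. For automorphisms
of curves the possible rates are $\log n$, $n$ and $n^2$ (compare
\cite[\S6.1]{Ka}). Theorem~\ref{C} says that the gap between the first two
persists in every dimension. The height gap theorem of Bell, Hu and Satriano
\cite{BHS} has a wider scope, since it treats values of a rational function
along orbits of a rational map, but its threshold is $\log n$. For $D$-finite
series, see Bell--Nguyen--Zannier \cite{BNZ}.

These results fall short of the two main conjectures in this direction.
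Vojta's conjecture suggests that Theorem~\ref{A}(2) already holds for one
ample curve, and our method stops at three curves. Theorem~\ref{C} is much
weaker than the Kawaguchi--Silverman conjecture, which we do not prove.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the
Diophantine tools. In \S\ref{sec:heights} we describe heights along orbits on
surfaces, and in \S\ref{sec:integral} we deduce Theorem~\ref{A}.
Theorems~\ref{B} and~\ref{C} are proved in \S\ref{sec:higher} and
\S\ref{sec:slow}.

For Theorems~\ref{A} and~\ref{B} we use the filtration method of
Corvaja--Zannier \cite{CZ} and Ru--Vojta \cite{RV}, so the results are
ineffective. The new ingredient is the choice of polarization. We take it
close to a class of small height along the orbit, where the volume behaves
like a polynomial of degree $r$ instead of $d$. The proof of Theorem~\ref{C}
combines $p$-adic finite differences, as in Poonen \cite{Po}, with a
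determinant argument in the spirit of Ruzsa's work on congruence preserving
sequences \cite{Ru}. It would be interesting to know whether two curves
suffice in Theorem~\ref{A}(2).

\section{Preliminaries on local height functions}
\label{sec:prelim}

Varieties are geometrically integral. Let $Y$ be a projective variety over
$K$. To a closed subscheme $Z$ and a place $v$ one attaches a local height
$g_{Z,v}$ on $(Y\setminus Z)(K)$, well defined up to a bounded function. We
use the following properties; see \cite{Si87}.

\begin{enumerate}
\item[(i)] $g_{Z,v}$ is bounded below, is compatible with pull-back, and is
additive on effective Cartier divisors.
\item[(ii)] $g_{Z\cap Z',v}=\min\{g_{Z,v},g_{Z',v}\}+O(1)$. If $Z$ is
supported on $K$-points $z_1,\dots,z_l$, then
$g_{Z,v}\le c\sum_kg_{z_k,v}+O(1)$ for some $c$.
\item[(iii)] For an effective Cartier divisor $D$, we have
$\sum_vg_{D,v}=h_D+O(1)$ and $m_S(\cdot,D)\le h_D+O(1)$.
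\end{enumerate}

Let $H$ be very ample and $z\in Y(K)$. The point $z$ is cut out by finitely
many members of $|H|$, so (ii) and (iii) give
\begin{equation}
\label{eq:liouville}
  g_{z,v}(y)\le h_H(y)+O(1)\qquad(y\in Y(K),\ y\ne z).
\end{equation}

For a divisor $L$ with $h^0(L)>0$ and a nonzero effective Cartier divisor $D$,
set
\[
  \sigma(L,D):=\frac1{h^0(L)}\sum_{j\ge1}h^0(L-jD).
\]
The next lemma is the basic step of the filtration method.

\begin{Lemma}
\label{lem:filtration}
Let $L$ be globally generated with $h^0(L)\ge2$. For each $v\in S$, let $D_v$
be a nonzero effective Cartier divisor. For every $\varepsilon>0$,
\[
  \sum_{v\in S}\sigma(L,D_v)\,g_{D_v,v}(y)\le(1+\varepsilon)h_L(y)+O(1)
\]
for all $y\in Y(K)$ outside a proper closed subset.
\end{Lemma}

\begin{proof}
Put $n=h^0(L)$. The Subspace Theorem \cite[Theorem~7.2.2]{BG} states that,
given $n$ hyperplanes $\Lambda_{v,k}\subset\PP^{n-1}$ in general position for
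each $v\in S$, one has
$\sum_{v,k}g_{\Lambda_{v,k},v}\le(n+\varepsilon)h+O(1)$ on $\PP^{n-1}(K)$
outside finitely many hyperplanes.

For each $v$, choose a basis $s_{v,1},\dots,s_{v,n}$ of $H^0(L)$ adapted to
the filtration by the subspaces $H^0(L-jD_v)$. Then
$\sum_k\operatorname{div}(s_{v,k})\ge n\,\sigma(L,D_v)D_v$. Now apply the
Subspace Theorem through the morphism $Y\to\PP^{n-1}$ given by $L$, whose
image lies in no hyperplane.
\end{proof}

Effective divisors on a smooth variety {\em intersect properly} if any $k$ of
them meet in codimension at least $k$, or not at all. The following theorem is
needed only for Theorem~\ref{B}(2).

\begin{Theorem}[Ru--Vojta {\cite[General Theorem]{RV}}]
\label{thm:RV}
Let $Y$ be smooth, let $L$ be big, and let $D_1,\dots,D_q$ be nonzero
effective divisors that intersect properly. Put
$\beta_i=\liminf_{N}\sigma(NL,D_i)/N$. For every $\varepsilon>0$,
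\[
  \sum_i\beta_i\,m_S(y,D_i)\le(1+\varepsilon)h_L(y)+O(1)
\]
for all $y\in Y(K)$ outside a proper closed subset.
\end{Theorem}

\section{Height functions along orbits on surfaces}
\label{sec:heights}

In this section and the next, $(X,f)$ is as in Theorem~\ref{A} and $H$ is a
very ample divisor. We may replace $K$ by a finite extension, and $S$ by the
set of places above it. We use the following results from
\cite[Theorem~2.1, Propositions~2.5, 3.1 and~5.5, Lemma~3.8, Theorem~5.2, and
the proof of Theorem~6.5]{Ka}.

\begin{Theorem}[Kawaguchi]
\label{thm:Ka}
\begin{enumerate}
\item The eigenvalues $\lambda^{\pm1}$ of $f^*$ on $N^1(X)_\RR$ are simple,
and all the others have absolute value $1$.
\item There are nef $\RR$-divisors $D_\pm$ with
$f^*D_\pm\sim_\RR\lambda^{\pm1}D_\pm$, $(D_\pm^2)=0$ and $(D_+\cdot D_-)>0$.
An irreducible curve $C$ is periodic if and only if
$(C\cdot(D_++D_-))=0$.
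\item There are non-negative heights $\hh_\pm$ for $D_\pm$ with
$\hh_\pm\circ f=\lambda^{\pm1}\hh_\pm$. Off $E$, each of them vanishes exactly
at the periodic points.
\item There is a constant $c_0$ such that $h_H\le c_0(\hh_++\hh_-+1)$ on
$(X\setminus E)(\overline K)$.
\end{enumerate}
\end{Theorem}

We rescale so that $(D_+\cdot D_-)=1$.

\begin{Lemma}
\label{lem:numerical}
\begin{enumerate}
\item For every $\RR$-divisor $A$, the classes $\lambda^{-m}f^{m*}A$ converge
to $(A\cdot D_-)D_+$ in $N^1(X)_\RR$.
\item If an irreducible curve $C$ is not periodic, then $(C\cdot D_-)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Theorem~\ref{thm:Ka}(1), the limit exists and is a multiple of $D_+$.
Intersecting with $D_-$ determines the coefficient.

(2) The number $\lambda^{-1}$ is an algebraic unit whose conjugates are
eigenvalues of $f^*$. Their product is $\pm1$, so $\lambda$ is one of them.
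Hence the eigenlines of $D_-$ and $D_+$ are Galois conjugate. The class of $C$
is rational, so $(C\cdot D_-)=0$ would imply $(C\cdot D_+)=0$, and $C$ would
be periodic.
\end{proof}

We call a sequence $(x_j)$ of non-periodic points of $(X\setminus E)(K)$ a
{\em forward sequence} if $\hh_-(x_j)/\hh_+(x_j)\to0$. The forward orbit of
one such point is an example, but the $x_j$ may lie in different orbits.

\begin{Lemma}
\label{lem:forward}
Let $(x_j)$ be a forward sequence, and put $t_j=\hh_+(x_j)$. Then
$t_j\to\infty$, and the following hold.
\begin{enumerate}
\item $h_A(x_j)=(A\cdot D_-)t_j+o(t_j)$ for every $\RR$-divisor $A$.
\item Every curve contains $x_j$ for only finitely many $j$.
\item $g_{z,v}(x_j)=o(t_j)$ for every $z\in X(K)$ and every place $v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each point occurs only finitely often in the sequence. Hence $t_j\to\infty$,
by Theorem~\ref{thm:Ka}(4) and Northcott's theorem. For fixed $m\ge0$ put
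$y_j=f^{-m}(x_j)$. Theorem~\ref{thm:Ka}(3),(4) give
\begin{equation}
\label{eq:past}
  h_H(y_j)\le(c_0\lambda^{-m}+o(1))\,t_j .
\end{equation}

(1) Put $a=(A\cdot D_-)$ and let $\delta>0$. By Lemma~\ref{lem:numerical}(1),
we can fix $m$ such that both classes
$\delta H\pm(\lambda^{-m}f^{m*}A-aD_+)$ are ample. Then
\[
  |h_A(x_j)-at_j|
  =|h_{f^{m*}A}(y_j)-a\lambda^m\hh_+(y_j)|+O(1)
  \le\delta\lambda^mh_H(y_j)+O(1).
\]
By \eqref{eq:past}, this is at most $(c_0\delta+o(1))t_j$, and $\delta$ is
arbitrary.

(2) Suppose that an irreducible curve $C$ contains infinitely many $x_j$. It
is not periodic, since $x_j\notin E$. By Lemma~\ref{lem:numerical}(2), the
divisor $A=cD_--H$ has positive degree on $C$ for large $c$. So $h_A$ is
bounded below on $C$. But $(A\cdot D_-)=-(H\cdot D_-)<0$, which contradicts
(1).

(3) By \eqref{eq:liouville} and \eqref{eq:past}, for fixed $m$ and large $j$,
\[
  g_{z,v}(x_j)=g_{f^{-m}(z),v}(y_j)+O(1)\le(c_0\lambda^{-m}+o(1))\,t_j .
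\]
Since $m$ is arbitrary, the assertion follows. (For a single orbit, compare
\cite{Ma1}.)
\end{proof}

\section{Integral points on surfaces}
\label{sec:integral}

We first estimate $\sigma(L,C)$ for polarizations close to the ray of $D_-$.

\begin{Lemma}
\label{lem:polarization}
Let $C_1,\dots,C_q$ be non-periodic irreducible curves, and let $\delta>0$.
There is a very ample divisor $L$ such that
\[
  \sigma(L,C_i)\ge\frac{1-\delta}2\cdot\frac{(L\cdot D_-)}{(C_i\cdot D_-)}
  \qquad(1\le i\le q).
\]
\end{Lemma}

\begin{proof}
For small $\eta>0$, choose an ample $\QQ$-divisor $A$ whose class is
$D_-+\eta H+O(\eta^2)$. Let $C$ be one of the $C_i$. Since $(D_-^2)=0$,
\begin{gather*}
  (A^2)=2\eta(H\cdot D_-)+O(\eta^2),\qquad
  (A\cdot D_-)=\eta(H\cdot D_-)+O(\eta^2),\\
  (A\cdot C)=(C\cdot D_-)+O(\eta).
\end{gather*}
By Lemma~\ref{lem:numerical}(2), it follows that
\[
  u:=\frac{(A^2)}{2(A\cdot C)}
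  =\frac{(A\cdot D_-)}{(C\cdot D_-)}(1+O(\eta))=O(\eta).
\]

A line bundle of degree $e$ on an integral projective curve has at most
$\max\{e+1,0\}$ independent sections. Let $N$ be sufficiently divisible.
Restricting successively to $C$, we obtain
\[
  h^0(NA-jC)\ge h^0(NA)-j\bigl(N(A\cdot C)+j|(C^2)|+1\bigr).
\]
We sum this over $1\le j\le uN$ and use $h^0(NA)=N^2(A^2)/2+O(N)$. This gives
\[
  \liminf_{N\to\infty}\frac{\sigma(NA,C)}N
  \ge u-\frac{u^2(A\cdot C)}{(A^2)}-\frac{2u^3|(C^2)|}{3(A^2)}
  =\frac u2\,(1+O(\eta)).
\]
Now take $\eta$ small, and then $L=NA$ with $N$ large.
\end{proof}

\begin{Theorem}
\label{thm:defect}
Let $C_1,\dots,C_q$ be distinct non-periodic geometrically irreducible curves.
For every forward sequence $(x_j)$,
\[
  \limsup_{j\to\infty}\ \sum_{i=1}^q\frac{m_S(x_j,C_i)}{h_{C_i}(x_j)}\le2 .
\]
\end{Theorem}

\begin{proof}
Extend $K$ so that the pairwise intersection points of the $C_i$ are rational.
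Pass to a subsequence along which the upper limit is a limit. Passing to a
further subsequence, we may assume that for each $v\in S$ one index $i(v)$
maximizes $g_{C_i,v}(x_j)$ for all $j$. For $i\ne i(v)$, property (ii) of
\S\ref{sec:prelim} and Lemma~\ref{lem:forward}(3) give
\begin{equation}
\label{eq:other}
  g_{C_i,v}(x_j)=g_{C_i\cap C_{i(v)},v}(x_j)+O(1)=o(t_j).
\end{equation}

Let $0<\delta<1$, and take $L$ as in Lemma~\ref{lem:polarization}. Apply
Lemma~\ref{lem:filtration} with $D_v=C_{i(v)}$ and $\varepsilon=\delta$. By
Lemma~\ref{lem:forward}(2), the exceptional set contains only finitely many
$x_j$. Using Lemma~\ref{lem:forward}(1) for $h_L$ and cancelling
$(L\cdot D_-)$, we get
\[
  \sum_{v\in S}\frac{g_{C_{i(v)},v}(x_j)}{(C_{i(v)}\cdot D_-)}
  \le\Bigl(2\,\frac{1+\delta}{1-\delta}+o(1)\Bigr)t_j .
\]
We also have $h_{C_i}(x_j)\sim(C_i\cdot D_-)t_j$. Combining these with
\eqref{eq:other} and letting $\delta\to0$ proves the theorem.
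\end{proof}

Theorem~\ref{A}(1) follows by applying this to $f$ and to $f^{-1}$. The next
corollary contains Theorem~\ref{A}(2).

\begin{Corollary}
\label{cor:siegel}
Let $q\ge3$, and let $\Sigma$ be $(C_1+\dots+C_q,S)$-integral. There is
$B\ge1$ such that
\[
  B^{-1}\le\hh_+(x)/\hh_-(x)\le B
\]
for all non-periodic $x\in\Sigma\setminus E$. Hence the number of points of
$\Sigma$ in an orbit in $(X\setminus E)(K)$ is bounded.
\end{Corollary}

\begin{proof}
By property (iii), $m_S(\cdot,C_i)=h_{C_i}+O(1)$ on $\Sigma$ for each $i$. If
no such $B$ existed, then $\Sigma$ would contain a forward sequence for $f$ or
for $f^{-1}$. Theorem~\ref{thm:defect} would then give $q\le2$.

The map $f$ multiplies $\hh_+/\hh_-$ by $\lambda^2$. So an infinite orbit
contains at most $1+\log B/\log\lambda$ points of $\Sigma$. Finally,
$(X\setminus E)(K)$ has only finitely many periodic points, by
Theorem~\ref{thm:Ka}(3),(4).
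\end{proof}

\begin{Example}[$K3$ surfaces in $\PP^1\times\PP^1\times\PP^1$]
Let $X$ be a smooth surface of tridegree $(2,2,2)$ with geometric Picard
number $3$. Let $f$ be the product of its three involutions. Then
$\lambda=9+4\sqrt5$ and $E=\emptyset$ (see \cite[Example~3.5]{Ka}). The
complement of $X\cap\mathbb A^3$ consists of three curves of arithmetic genus
$1$, none of which is big. By Corollary~\ref{cor:siegel}, the number of points
of an $f$-orbit whose three coordinates are $S$-integers is bounded in terms
of $X$, $K$ and $S$.
\end{Example}

\section{Rational maps in higher dimension}
\label{sec:higher}

Let $X$, $f$, $H$, $\lambda$ and $r$ be as in Theorem~\ref{B}. For $m\ge1$,
choose a birational morphism $\pi:Y\to X$, with $Y$ normal and projective,
such that $\varphi=f^m\circ\pi$ is a morphism. If $f$ is a morphism, we take
$Y=X$. Put $P=\pi^*H$ and $Q=\varphi^*H$. Both are globally generated.

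The dynamical degrees are $\lambda_i=\lim_m(P^{d-i}\cdot Q^i)^{1/m}$, and the
ratios $\lambda_i/\lambda_{i-1}$ are non-increasing \cite{Da}. Thus the first
$r$ ratios equal $\lambda$, and the others are at most
\[
  \mu:=\lambda_{r+1}/\lambda_r<\lambda .
\]

We use the following result of Xie \cite[\S3]{Xi}, in the form given in
\cite[\S3]{MX}. For $0<\zeta<1$ and all large $m$, the divisor
$f^{2m*}H+(\lambda\mu)^mH-(\zeta\lambda)^mf^{m*}H$ is big on a birational
model of $X$. Consequently there is $c\ge0$ such that, on a dense open set,
\begin{equation}
\label{eq:xie}
  h\circ f^{2m}+(\lambda\mu)^mh\ge(\zeta\lambda)^m\,h\circ f^m-c .
\end{equation}
The argument for the next lemma is taken from \cite{MX}.

\begin{Lemma}
\label{lem:growth}
Let $x$ have a generic orbit with $\alpha_f(x)=\lambda$, and write
$h_n=h(f^n(x))$. Let $\max\{\mu,1\}<b<\lambda$. For each sufficiently large
$m$, we have $h_{n+m}\ge b^mh_n$ for all large $n$.
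\end{Lemma}

\begin{proof}
Choose $a$ with $\max\{1,\lambda\mu/b\}<a<\lambda$, and then $\zeta<1$ with
$a,b<\zeta\lambda$. For large $m$ we have $a^m+b^m\le(\zeta\lambda)^m$. Put
\[
  w_n=h_{n+m}-b^mh_n-\frac c{a^m-1}.
\]
The orbit is generic, so \eqref{eq:xie} gives $w_{n+m}\ge a^mw_n$ for all
large $n$. If $w_n\le0$ for all large $n$ in some residue class modulo $m$,
then $h_n=O(b^n)$ along that class. This contradicts $\alpha_f(x)=\lambda$.
Hence $w_n$ is eventually positive in every residue class.
\end{proof}

\begin{Lemma}
\label{lem:volume}
Let $\beta$ be a rational number with $\mu<\beta<\lambda$, and let
$\delta>0$. For all large $m$, all $e\ge1$ and all $D\in|eH|$,
\[
  \liminf_{N\to\infty}\frac{\sigma(N(P+\beta^{-m}Q),\varphi^*D)}N
  >\frac{(1-\delta)\beta^{-m}}{(r+1)e},
\]
where $N$ runs over the multiples of the denominator of $\beta^{-m}$.
\end{Lemma}

\begin{proof}
Put $a=\beta^{-m}$ and
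\[
  V(u)=((P+uQ)^d)=\sum_{i=0}^d\binom di(P^{d-i}\cdot Q^i)\,u^i .
\]
The function $h^0(kP+lQ)$ is non-decreasing in $k$ and in $l$. By asymptotic
Riemann--Roch for nef divisors,
$h^0(NP+\lfloor Nu\rfloor Q)\sim V(u)N^d/d!$ for each $u\ge0$. We keep the
terms with $j\le Na/e$ in the definition of $\sigma$ and compare with Riemann
sums. This shows that the lower limit is at least
\[
  \frac1{e\,V(a)}\int_0^aV(u)\,du .
\]
The numbers $\lambda_i\beta^{-i}$ have a strict maximum at $i=r$. So the term
$i=r$ accounts for a proportion $1-o(1)$ of $V(a)$ as $m\to\infty$.
Integrating this term alone gives the required bound.
\end{proof}

\begin{Theorem}
\label{thm:higher}
Assertions \textup{(1)} and \textup{(2)} of Theorem~\ref{B} hold.
\end{Theorem}

\begin{proof}
(1) Fix $0<\delta<1$ and numbers $\max\{\mu,1\}<\beta<b<\lambda$ with $\beta$
rational. Take $m$ so large that Lemmas~\ref{lem:growth} and~\ref{lem:volume}
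apply and $(\beta/b)^m\le\delta$. Let $L=N(P+\beta^{-m}Q)$ with $N$ large. For
each of the finitely many maps $i:S\to\{1,\dots,q\}$, apply
Lemma~\ref{lem:filtration} on $Y$ with $D_v=\varphi^*D_{i(v)}$. Outside a
proper closed subset of $X$, we obtain
\begin{equation}
\label{eq:higher}
  \sum_{v\in S}\max_i\frac{g_{D_i,v}(f^m(y))}{e_i}
  \le(r+1)\frac{1+\delta}{1-\delta}\bigl(h(f^m(y))+\beta^mh(y)\bigr)+O(1).
\end{equation}
The orbit is generic, so this applies to $y=f^{n-m}(x)$ for all large $n$. For
these points, Lemma~\ref{lem:growth} gives
$\beta^mh(y)\le\delta\,h(f^n(x))$. Since $h(f^n(x))\to\infty$ and $\delta$ is
arbitrary, (1) follows.

(2) A surjective endomorphism of a projective variety is finite. Hence the
divisors $f^{m*}D_i$ intersect properly. Using Theorem~\ref{thm:RV} in place
of Lemma~\ref{lem:filtration}, we get \eqref{eq:higher} with $\sum_i$ in place
of $\max_i$, and we conclude as before. On a $(\sum D_i,S)$-integral set,
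$\sum_im_S(\cdot,D_i)/e_i=qh+O(1)$. This gives the last assertion.
\end{proof}

\begin{Example}[A monomial map]
\label{eg:monomial}
Let $f(u,w)=(u^2w,uw)$ on $\PP^2$, and let $x=(2,3)$. Then
$\lambda=(3+\sqrt5)/2=\alpha_f(x)$ and $r=1$. The orbit is generic. Indeed,
$\log u/\log w$ tends to an irrational limit along it, so in any nonzero
polynomial one monomial eventually dominates. Take $S=\{\infty,2,3\}$, and let
$D_1$, $D_2$ be the line $u=0$ and the line at infinity. Then equality holds
in Theorem~\ref{B}(1).
\end{Example}

\begin{Example}[Hyperk\"ahler manifolds]
Let $f$ be an automorphism of positive entropy of a projective hyperk\"ahler
manifold of dimension $2k$. Then $r=k$ by \cite{Og}. A Zariski dense orbit is
generic by \cite{BGT}, and has $\alpha_f(x)=\lambda$ by \cite{LS}. So it
contains only finitely many integral points with respect to $k+2$ hypersurface
sections that intersect properly.
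\end{Example}

\section{Orbits of slow growth}
\label{sec:slow}

Let $X\subset\PP^N$, $f$ and $x$ be as in Theorem~\ref{C}, and write
$x_n=f^n(x)$. Infinitely many primes split completely in $K$. So we can fix a
prime $p$ and an embedding $K\subset\QQ_p$ such that $f$ and $x$ extend to a
model $\mathcal X\subset\PP^N_{\ZZ_p}$.

\subsection{Interpolation}
For a sequence $(b_k)$, put $\Delta b_k=b_{k+1}-b_k$.

\begin{Lemma}
\label{lem:difference}
For every integer $a\ge1$ there are $M\ge1$ and $n_0\ge0$ with the following
property. Let $j\ge0$ and $n\ge n_0+Mj$. Then the points $x_{n+Mk}$, $k\ge0$,
have a common reduction $z$ modulo $p$. Moreover, for
$F\in\OO_{\mathcal X,z}$, the sequence $b_k=F(x_{n+Mk})$ satisfies
$\Delta^jb_k\in p^{aj}\ZZ_p$ for all $k\ge0$.
\end{Lemma}

\begin{proof}
From some index $n_0$ on, the reductions of the $x_n$ run through a cycle in
$\mathcal X(\mathbb F_p)$. Let $(\OO,\mm)$ be the local ring of $\mathcal X$
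at a point of this cycle. The endomorphisms of the finite ring
$\OO/\mm^{a+1}$ form a finite monoid, so each of them has an idempotent power.
Hence we can choose a multiple $M$ of the length of the cycle such that
$\tau=(f^M)^*$ satisfies $\tau^2\equiv\tau\pmod{\mm^{a+1}}$ at every point of
the cycle.

Both $\tau$ and $\tau^2$ are local ring homomorphisms. So $\tau^2-\tau$ maps
$\mm^i$ into $\mm^{i+a}$ for all $i\ge0$, and
$(\tau^2-\tau)^jF\in\mm^{aj}$. The value of this function at $x_{n+M(k-j)}$ is
$\Delta^jb_k$.
\end{proof}

\begin{Lemma}
\label{lem:interpolation}
Let $G\ge2$ be an integer. Choose $a$ with
\[
  a\log p>4[K:\QQ](8+2\log G),
\]
and let $M$ and $n_0$ be as in Lemma~\ref{lem:difference}. Let $J\ge2$ be even
and let $n\ge n_0+MJ/2$. Let $\Sigma\subset\{0,\dots,GJ-1\}$ have at least
$2J$ elements, and assume that $h(x_{n+Mk})\le J$ for all $k\in\Sigma$. Then
there is a morphism $R:\PP^1\to\PP^N$ of degree at most $NJ$ such that
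$R(k)=x_{n+Mk}$ for all but at most $NJ$ elements $k\in\Sigma$.
\end{Lemma}

\begin{proof}
Choose a standard affine chart containing the common reduction of the points
$x_{n+Mk}$. Let $b_k\in\ZZ_p\cap K$ be one of the $N$ affine coordinates of
$x_{n+Mk}$. Consider the matrix with rows indexed by $k\in\Sigma$ and with the
$2J$ columns
\[
  \binom kj,\quad\binom kjb_k\qquad(0\le j<J).
\]
We claim that every $2J\times2J$ minor $W$ vanishes.

By Lemma~\ref{lem:difference}, $\Delta^jb_0\in p^{aJ/2}\ZZ_p$ for all
$j\ge J/2$. Newton's formula therefore gives
\[
  b_k\equiv\sum_{j<J/2}\binom kj\Delta^jb_0\pmod{p^{aJ/2}} .
\]
If we replace $b_k$ by the right-hand side, every column becomes a polynomial
in $k$ of degree less than $3J/2$. So our matrix is congruent modulo
$p^{aJ/2}$ to a matrix over $\ZZ_p$ of rank at most $3J/2$. By multilinearity,
$W\in p^{aJ^2/4}\ZZ_p$.

On the other hand, $h(b_k)\le J$, and
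$\log\binom kj\le\log\binom{GJ}J\le J(1+\log G)$ for the nonzero binomial
coefficients in the matrix. Estimating the determinant row by row at every
place, we get
\[
  h(W)\le2J\bigl(J+J(1+\log G)\bigr)+\log(2J)!\le(8+2\log G)J^2 .
\]
If $W\ne0$, the product formula gives $(aJ^2/4)\log p\le[K:\QQ]\,h(W)$. This
contradicts the choice of $a$, and the claim follows.

Thus there are polynomials $A$, $B$ of degree less than $J$, not both zero,
with $A(k)+B(k)b_k=0$ on $\Sigma$. Since $\#\Sigma\ge2J$, we have $B\ne0$. So
$b_k=-A(k)/B(k)$ with fewer than $J$ exceptions. Doing this for each of the
$N$ coordinates gives $R$.
\end{proof}

\subsection{The gap}

\begin{Theorem}
\label{thm:gap}
Exactly one of the alternatives \textup{(i)} and \textup{(ii)} of
Theorem~\ref{C} holds.
\end{Theorem}

\begin{proof}
We have $h\circ f\le c_1(h+1)$ on $X(K)$ for some $c_1$. So (i) implies
$h(x_n)=O(\log n)$, which excludes (ii).

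Suppose that (ii) fails for some $\varepsilon$. Put $\delta=\varepsilon/2$,
fix an integer $G\ge12N/\delta$, and take $M$ and $n_0$ as in
Lemma~\ref{lem:interpolation}. For $1\le s\le8/\delta$, let
$\Gamma_s\subset\PP^N\times\PP^N$ be the closure of the graph of $f^{Ms}$.
These finitely many varieties are cut out by bihomogeneous equations of total
degree at most some $d_0$. Choose $i_0$ with
\begin{equation}
\label{eq:i0}
  d_0N2^{-i_0}<\delta^2G/32,
\end{equation}
and put $c=(2^{i_0}MG)^{-1}$. By assumption, there are arbitrarily large $T$
such that $h(x_n)\le cT$ for more than $\varepsilon T$ integers $n\in[T,2T)$.
Fix a sufficiently large such $T$.

\smallskip
{\bf Step 1:} We find a curve of small degree through many of these points.

Let $J_0$ be the least power of $2$ with $MGJ_0\ge T$, so that $MGJ_0<2T$. Put
$J_i=2^{-i}J_0$. Then $cT\le J_i$ for $i\le i_0$. By the pigeonhole principle,
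there is $n\in[T,T+M)$ such that the set
\[
  \Sigma=\{k\mid0\le k<GJ_0,\ h(x_{n+Mk})\le cT\}
\]
has at least $\varepsilon T/M\ge\delta GJ_0$ elements. Starting from
$I_0=[0,GJ_0)$, we repeatedly pass to the half that contains more of $\Sigma$.
This gives nested intervals $I_i$ of length $GJ_i$ with
\[
  \#(\Sigma\cap I_i)\ge\delta GJ_i\ge12NJ_i\qquad(0\le i\le i_0).
\]

We have $MJ_i/2<T/2$, so Lemma~\ref{lem:interpolation} applies to each $I_i$
after a translation of $k$. It gives a morphism $R_i$ of degree at most $NJ_i$
such that $R_i(k)=x_{n+Mk}$ on $\Sigma\cap I_i$, with at most $NJ_i$
exceptions. Therefore $R_i$ and $R_{i+1}$ agree at no fewer than $9NJ_{i+1}$
integers. This exceeds the sum of their degrees, so $R_i=R_{i+1}$.

Hence $R:=R_0$ has degree at most $N2^{-i_0}J_0$. Moreover, $R(k)=x_{n+Mk}$ on
a subset $\Sigma'\subset I_0$ with at least $\delta GJ_0/2$ elements.

\smallskip
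{\bf Step 2:} We show that an iterate of $f$ acts on this curve by a
translation.

At most $\delta GJ_0/8$ of the gaps between consecutive elements of $\Sigma'$
exceed $8/\delta$. So at least $\delta GJ_0/4$ of them do not, and some gap
$s\le8/\delta$ occurs at least $\delta^2GJ_0/32$ times. Thus
$(R(t),R(t+s))\in\Gamma_s$ for at least that many values of $t$. By
\eqref{eq:i0}, this number exceeds $d_0\deg R$. Hence
$(R(t),R(t+s))\in\Gamma_s$ for all $t$.

The intersection $\Gamma_s\cap(X\times\PP^N)$ is the graph of $f^{Ms}$. So if
$R(t)\in X$, then $R(t+s)=f^{Ms}(R(t))\in X$. Starting from any
$k\in\Sigma'$, we obtain $x_{n+Mk+Msl}=R(k+sl)$ for all $l\ge0$. This is (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} J. Bell, D. Ghioca and T. Tucker, {\em The dynamical
Mordell--Lang problem for \'etale maps}, Amer. J. Math. {\bf 132} (2010).

\bibitem{BHS} J. Bell, F. Hu and M. Satriano, {\em Height gap conjectures,
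$D$-finiteness, and a weak dynamical Mordell--Lang conjecture}, Math. Ann.
{\bf 378} (2020).

\bibitem{BNZ} J. Bell, K. Nguyen and U. Zannier, {\em $D$-finiteness,
rationality, and height}, Trans. Amer. Math. Soc. {\bf 373} (2020).

\bibitem{BG} E. Bombieri and W. Gubler, {\em Heights in Diophantine geometry},
Cambridge Univ. Press, 2006.

\bibitem{CZ} P. Corvaja and U. Zannier, {\em On integral points on surfaces},
Ann. of Math. {\bf 160} (2004).

\bibitem{Da} N.-B. Dang, {\em Degrees of iterates of rational maps on normal
projective varieties}, Proc. London Math. Soc. {\bf 121} (2020).

\bibitem{EF} J.-H. Evertse and R. Ferretti, {\em A generalization of the
Subspace Theorem with polynomials of higher degree}, in: Diophantine
approximation, Dev. Math. {\bf 16}, Springer, 2008.

\bibitem{Fa} G. Faltings, {\em Diophantine approximation on abelian
varieties}, Ann. of Math. {\bf 133} (1991).

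\bibitem{HX} K. Huang and J. Xie, {\em Integral points on the orbits for
endomorphisms of projective spaces}, arXiv:2612.23912.

\bibitem{Ka} S. Kawaguchi, {\em Projective surface automorphisms of positive
topological entropy from an arithmetic viewpoint}, Amer. J. Math. {\bf 130}
(2008).

\bibitem{KS} S. Kawaguchi and J. H. Silverman, {\em On the dynamical and
arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine
Angew. Math. {\bf 713} (2016).

\bibitem{LS} J. Lesieutre and M. Satriano, {\em Canonical heights on
hyper-K\"ahler varieties and the Kawaguchi--Silverman conjecture}, Int. Math.
Res. Not. (2021).

\bibitem{Le} A. Levin, {\em Generalizations of Siegel's and Picard's
theorems}, Ann. of Math. {\bf 170} (2009).

\bibitem{Ma1} Y. Matsuzawa, {\em Growth of local height functions along orbits
of self-morphisms on projective varieties}, Int. Math. Res. Not. (2023).

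\bibitem{Ma2} Y. Matsuzawa, {\em Existence of arithmetic degrees for generic
orbits and dynamical Lang--Siegel problem}, J. Reine Angew. Math. (2025).

\bibitem{MX} Y. Matsuzawa and J. Xie, {\em Arithmetic degree and its
application to Zariski dense orbit conjecture}, arXiv:2409.06160.

\bibitem{Og} K. Oguiso, {\em A remark on dynamical degrees of automorphisms of
hyperk\"ahler manifolds}, Manuscripta Math. {\bf 130} (2009).

\bibitem{Po} B. Poonen, {\em $p$-adic interpolation of iterates}, Bull. London
Math. Soc. {\bf 46} (2014).

\bibitem{RV} M. Ru and P. Vojta, {\em A birational Nevanlinna constant and its
consequences}, Amer. J. Math. {\bf 142} (2020).

\bibitem{Ru} I. Z. Ruzsa, {\em On congruence-preserving functions}, Mat. Lapok
{\bf 22} (1971).

\bibitem{Si87} J. H. Silverman, {\em Arithmetic distance functions and height
functions in Diophantine geometry}, Math. Ann. {\bf 279} (1987).

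\bibitem{SiK3} J. H. Silverman, {\em Rational points on $K3$ surfaces: a new
canonical height}, Invent. Math. {\bf 105} (1991).

\bibitem{Si93} J. H. Silverman, {\em Integer points, Diophantine
approximation, and iteration of rational maps}, Duke Math. J. {\bf 71} (1993).

\bibitem{Xi} J. Xie, {\em Algebraic dynamics and recursive inequalities},
arXiv:2402.12678.

\bibitem{Ya} Y. Yasufuku, {\em Integral points and relative sizes of
coordinates of orbits in $\PP^N$}, Math. Z. {\bf 279} (2015).

\end{thebibliography}

\end{document}
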